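\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbf{R}}\def\Z{\mathbf{Z}}\def\N{\mathbf{N}}\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}\def\F{\mathbf{F}}\def\kk{\mathbf{k}}
\def\RP{\mathbb{R}P}\def\Lm{\Lambda}\def\ga{\gamma}
\def\ind{\operatorname{ind}}\def\hb{\hfill$\blacksquare$}

\title{Cyclic group actions and the optimal number of non-contractible
closed geodesics on pinched Finsler $\mathbb{R}P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We show that a Finsler metric on $\RP^n$ whose reversibility $\lambda$ and flag
curvature $K$ satisfy $\frac{64}{25}(\frac{\lambda}{1+\lambda})^2<K\le1$ has at least $n$
non-contractible closed geodesics. No non-degeneracy is assumed, and for even $n$ Katok's
example shows that the bound is optimal. For bumpy metrics we obtain the optimal bound
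$2[\frac{n+1}{2}]$ in every dimension under the weaker pinching
$\frac{16}{9}(\frac{\lambda}{1+\lambda})^2<K\le1$, and we extend this result to compact space
forms with abelian fundamental group. The proofs rest on a Borsuk--Ulam inequality for the
index of third iterates, and on localization for the $\Z_p$-action on the loop space, where
$p$ is a large prime.}
\end{abstract}

\section{Introduction and main results}

This paper is about the least number of non-contractible closed geodesics that a Finsler
metric on $\RP^n$, $n\ge2$, can have.

Let $(M,F)$ be a compact Finsler manifold, with flag curvature $K$ and {\it reversibility}
$\lambda=\max\{F(-v)\mid F(v)=1\}$. For a loop $c:S^1=\R/\Z\to M$ we write $L(c)$ for its
length and $c^m(t)=c(mt)$ for its $m$-th iterate. We identify closed geodesics that differ by
a shift of the parameter. Every closed geodesic is then $c_0^m$ for a unique {\it prime}, that
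is, non-iterated, closed geodesic $c_0$, and $m$ is its {\it multiplicity}. Two closed
geodesics are {\it distinct} if their underlying prime geodesics differ. A closed geodesic is
{\it non-degenerate} if $1$ is not an eigenvalue of its linearized Poincar\'e map, and $F$ is
{\it bumpy} if all closed geodesics have this property.

Katok \cite{Kat} constructed Finsler metrics on $S^n$ with only $2[\frac{n+1}{2}]$ distinct
closed geodesics (see also \cite{Zil}), and Anosov \cite{Ano} conjectured that no metric has
fewer. Bangert and Long \cite{BaL} proved this for $n=2$. For bumpy metrics the conjectured
bound is known under mild conditions on the indices, by Duan, Long and Wang \cite{DLoW}; see
\cite{GGM}, \cite{AM} for Reeb flows. Degenerate metrics are much harder. Under the pinching
$(\frac{\lambda}{1+\lambda})^2<K\le1$, W.~Wang \cite{WaW} found $[\frac{n+1}{2}]$ closed
geodesics (see also \cite{DD}), and H.~Liu and W.~Wang \cite{LiW} found $n-1$ if the metric
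is lifted from $\RP^n$. When these results are applied to $\RP^n$, they do not bound the
number of geodesics in the non-trivial homotopy class.

Katok's metrics descend to $\RP^n$, where they have exactly $2[\frac{n+1}{2}]$ distinct
non-contractible closed geodesics \cite{XL}. H.~Liu \cite{Liu} conjectured that this is the
minimum. Without curvature assumptions, two non-contractible closed geodesics are known for
bumpy metrics \cite{LiX}, \cite{LLX}, \cite{DLiW}. Using the Fadell--Rabinowitz index and
Taimanov's computation \cite{Tai} of the equivariant cohomology of the loop space, Liu
\cite{Liu} proved that the number of non-contractible closed geodesics is
\begin{itemize}
\item[(A)] at least $n-1$ if $\frac{16}{9}(\frac{\lambda}{1+\lambda})^2<K\le1$;
\item[(B)] at least $2[\frac{n+1}{2}]$ if $F$ is bumpy and
$\frac{64}{25}(\frac{\lambda}{1+\lambda})^2<K\le1$.
\end{itemize}
H.~Liu and Y.~Wang \cite{LWa} extended (A) and (B) to compact space forms, with the same
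constants in the case of $\RP^n$. Y.~Wang \cite{WaY} obtained two geodesics on $\RP^2$ when
$(\frac{\lambda}{1+\lambda})^2<K\le1$. He also obtained $n$ geodesics in dimension $n$ if, in
addition to a curvature condition, $F^2<(\frac{1+\lambda}{\lambda})^2g_0$, where $g_0$ is the
round metric.

We improve (B) in two directions. First we drop the bumpy hypothesis.

{\bf Theorem 1.1.} {\it Every Finsler metric on $\RP^n$ satisfying
$\frac{64}{25}(\frac{\lambda}{1+\lambda})^2<K\le1$ has at least $n$ distinct non-contractible
closed geodesics. In particular, for even $n$ it has at least $2[\frac{n+1}{2}]$ of them.}

Second, we obtain the conclusion of (B) under the pinching of (A).

{\bf Theorem 1.2.} {\it Every bumpy Finsler metric on $\RP^n$ satisfying
$\frac{16}{9}(\frac{\lambda}{1+\lambda})^2<K\le1$ has at least $2[\frac{n+1}{2}]$ distinct
non-contractible closed geodesics.}

This is the case $\Gamma=\Z_2$ of the next result.

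{\bf Theorem 1.3.} {\it Let $M=S^n/\Gamma$, where $\Gamma$ is a finite abelian group acting
freely and orthogonally, and let $h\in\Gamma=\pi_1(M)$ have order $q\ge2$. Every bumpy Finsler
metric on $M$ satisfying $(\frac{2q}{q+1})^2(\frac{\lambda}{1+\lambda})^2<K\le1$ has at least
$2[\frac{n+1}{2}]$ distinct closed geodesics in the free homotopy class $h$.}

{\bf Remark 1.4.} (i) By Katok's examples, the bounds in Theorems 1.2 and 1.3 are optimal,
and so is the bound in Theorem 1.1 for even $n$. Thus for even $n$, Theorem 1.1 proves Liu's
conjecture for all metrics with the pinching of (B). To our knowledge, the best earlier bound
in this class for $n\ge3$ was $n-1$, unless one assumed bumpiness or a comparison with $g_0$.
Theorem 1.2 enlarges the admissible range of the reversibility from $\lambda<\frac53$ to
$\lambda<3$. Under the pinching of Theorem 1.3 the bound in \cite{LWa} is $n-1$; the optimal
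bound is obtained there with $\frac{4q}{2q+1}$ in place of $\frac{2q}{q+1}$.

(ii) For odd $n$, Theorem 1.1 stays one short of the conjectured $n+1$. We also do not know
whether it holds under the pinching of (A).

(iii) On $\RP^n$ the proofs use the pinching only through a bound $K\ge\delta>0$ and a lower
bound for the length of non-contractible loops. These lengths must exceed
$\frac{4\pi}{5\sqrt\delta}$ for Theorem 1.1, and $\frac{2\pi}{3\sqrt\delta}$ for Theorem 1.2.

(iv) Both proofs begin with the counting arguments of \cite{Liu}, which adapt those of
Rademacher \cite{Rad2}. The additional geodesic is detected by the finite subgroups of $S^1$,
through Theorems 3.3 and 4.3. Proving Borsuk--Ulam theorems with Euler classes is classical
\cite{Bar}, and localization was applied to closed geodesics by Hingston \cite{Hin}. The idea
of using Smith theory for sharp multiplicity bounds comes from the work of \c Cineli, Ginzburg
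and G\"urel \cite{CGG} on Reeb flows. The cycles in Lemma 4.2 are modelled on Steenrod's power
construction.

We write $\N=\{1,2,\dots\}$, $\Z_m$ for the subgroup of order $m$ in $S^1$, $\F_p$ for the
field with $p$ elements, $\Z_{(p)}$ for the integers localized at $p$, and $[a]$ for the
integer part of $a$. We put
\[
d=n-1\ \text{ for odd }n,\qquad d=2(n-1)\ \text{ for even }n .
\]
Note that $d$ is always even.

\section{Morse theory of non-contractible closed geodesics}

Let $M=S^n/\Gamma$ and $h$ be as in Theorem 1.3. The group $\Gamma$ is cyclic, and it is
$\{\pm1\}$ if $n$ is even. Let $\Lm$ be the space of $H^1$-loops in the class $h$, on which
$S^1$ acts by $(\theta\cdot\ga)(t)=\ga(t+\theta)$. The critical points of
$E(\ga)=\frac12\int_0^1F(\dot\ga)^2dt$ on $\Lm$ are the closed geodesics in the class $h$.
We denote their Morse index by $i(c)$, and their nullity transverse to the orbit $S^1\cdot c$
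by $\nu(c)$. Put
\[
\Lm^{<a}=\{\ga\in\Lm\mid E(\ga)<a^2/2\},\qquad \Lm(c)=\Lm^{<L(c)} .
\]

{\it From now on we assume that only finitely many prime closed geodesics have an iterate in
$\Lm$}, since otherwise there is nothing to prove. The lengths of the closed geodesics in
$\Lm$ then form a sequence $a_1<a_2<\cdots$ tending to infinity, and each is attained
finitely often. Set $X_j=\Lm^{<a_{j+1}}$, so that $X_0=\emptyset$.

We write $H^*_G$ for Borel cohomology and $u\in H^2(BS^1;\Z)$ for the generator, and we use
the same letter for the images of $u$. For a coefficient ring $R$ let
\[
C^*(c;R)=H^*_{S^1}(\Lm(c)\cup S^1\cdot c,\ \Lm(c);R).
\]
The next proposition collects the standard facts of Gromoll--Meyer theory \cite{GrM}. See
\cite[Chapter I]{Cha}, and \cite[Section 6]{Rad1}, \cite[Section 3]{BaL} for the Finsler case.

{\bf Proposition 2.1.} {\it (i) If $a_j<a\le a_{j+1}$, the inclusion $\Lm^{<a}\subset X_j$ is
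an equivariant homotopy equivalence. If $U$ is an invariant neighbourhood of the closed
geodesics of length $a_j$, then $X_j$ can be equivariantly deformed within itself into
$X_{j-1}\cup U$. Restriction gives an isomorphism
\[
H^*_{S^1}(X_j,X_{j-1};R)\cong\bigoplus_{L(c)=a_j}C^*(c;R).
\]

(ii) A closed geodesic $c$ of multiplicity $m$ has arbitrarily small slices $D_c$. These are
finite-dimensional $\Z_m$-invariant discs of broken geodesics, transverse to $S^1\cdot c$, on
which $E$ is smooth and has $c$ as an isolated critical point of index $i(c)$ and nullity
$\nu(c)$. The splitting lemma holds $\Z_m$-equivariantly on $D_c$. With
$D_c^-=D_c\cap\Lm(c)$, restriction gives an isomorphism
\[
C^*(c;R)\cong H^*_{\Z_m}(D_c^-\cup\{c\},D_c^-;R).
\]
If $c=\ga^k$, the fixed set of $\Z_k$ in $D_c$ consists of the $k$-th iterates of a slice at
$\ga$.

(iii) $C^j(c;R)=0$ for $j<i(c)$, and $C^j(c;\Q)=0$ for $j>i(c)+\nu(c)$. If $C^j(c;\Q)\ne0$
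for $j=i(c)$ or for $j=i(c)+\nu(c)$, then $C^*(c;\Q)$ is one-dimensional.

(iv) Let $c=c_0^m$ be non-degenerate, with $c_0$ prime, and let $\frac12\in R$. Call $c$
{\bf good} if $i(c)\equiv i(c_0)\pmod 2$, or equivalently if $\Z_m$ preserves the orientation
of the negative space at $c$. If $c$ is good, then $C^*(c;R)\cong H^{*-i(c)}(B\Z_m;R)$ by the
Thom isomorphism, and $c$ contributes to the ordinary cohomology of $(X_j,X_{j-1})$ only in
the degrees $i(c)$ and $i(c)+1$. If $c$ is not good, both contributions vanish.}

The isomorphisms in (i) and (ii) come from equivariant maps that induce isomorphisms in
ordinary homology. Hence they remain valid when $S^1$ acts through a finite covering
$S^1\to S^1$. By (i) and (iii), if all closed geodesics in $\Lm\setminus\Lm^{<a}$ have index
at least $k$, then
\begin{equation}\label{inj}
H^j_{S^1}(\Lm;R)\to H^j_{S^1}(\Lm^{<a};R)\quad\text{is injective for }j<k .
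\end{equation}
For $b_j=\dim H^j_{S^1}(\Lm;\Q)$ we also have the Morse inequalities
\begin{equation}\label{morse}
b_j\le\sum_c\dim C^j(c;\Q),
\end{equation}
where the sum runs over all closed geodesics in $\Lm$.

{\bf Lemma 2.2.} (\cite[Theorem 3]{Tai}; see also \cite[Lemma 2.3]{LLX}) {\it We have
$b_j=2$ if $j\in d\N$, $b_j=1$ for the other even $j\ge0$, and $b_j=0$ for odd $j$.}

We shall also need coefficients of positive characteristic. Let $\Omega_h\subset\Lm$ be the
subspace of loops with a given base point.

{\bf Lemma 2.3.} {\it Let $p$ be an odd prime not dividing $|\Gamma|$, and let $R=\Z_{(p)}$
or $\F_p$.

(i) $H_j(\Lm;R)\cong R$ if $j=0$ or $j\in\{md,\,md+1\}$ with $m\in\N$, and $H_j(\Lm;R)=0$
otherwise. The map $H_{md}(\Omega_h;R)\to H_{md}(\Lm;R)$ is an isomorphism for all $m\ge0$.

(ii) For every even $j\ge0$,
\[
\dim H^{j+1}_{S^1}(\Lm;\F_p)=
\operatorname{rank}\big(u:H^j_{S^1}(\Lm;\F_p)\to H^{j+2}_{S^1}(\Lm;\F_p)\big)-1 .
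\]}

{\bf Proof.} (i) We have $\Lm=\tilde\Lm/\Gamma$, where $\tilde\Lm$ consists of the curves
$\ga:\R\to S^n$ with $\ga(t+1)=h\ga(t)$. The group $\Gamma$ acts on $\tilde\Lm$ freely and by
maps homotopic to the identity. Indeed, for even $n$ the map $\ga\mapsto-\ga$ is a time
shift, and for odd $n$ the group $\Gamma$ lies in a torus of $SO(n+1)$, which also acts on
$\tilde\Lm$. Hence $H_*(\Lm;R)\cong H_*(\tilde\Lm;R)$.

Evaluation at $0$ is a fibration $\tilde\Lm\to S^n$, pulled back from the free path fibration
by $({\rm id},h)$. Its fibre is $\Omega_h\simeq\Omega S^n$, and $H_*(\Omega S^n;R)=R[y]$ with
$\deg y=n-1$. The differential of the Wang sequence is the difference between left
multiplication by $y$ and graded right multiplication by $h_*y$. So it is
\[
y^j\longmapsto\pm\big(1-(-1)^{(n-1)j}\deg h\big)\,y^{j+1},\qquad \deg h=(-1)^{n+1}.
\]
The coefficient is $\pm2$ if $n$ and $j$ are both even, and it is zero otherwise. The cokernel
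gives the classes of degree $md$, and the kernel gives those of degree $md+1$.

(ii) Let $e_k=\dim H^k_{S^1}(\Lm;\F_p)$, and let $r_k$ be the rank of $u$ on this space. The
Gysin sequence gives $\dim H^k(\Lm;\F_p)=(e_k-r_{k-2})+(e_{k-1}-r_{k-1})$. Take the
alternating sum over $0\le k\le j+1$. On the left we get $1$ by (i), and on the right we get
$r_j-e_{j+1}$. \hb

\section{The Fadell--Rabinowitz index and third iterates}

In this section $M=\RP^n$, so the closed geodesics in $\Lm$ are the odd iterates of the
non-contractible prime ones. For a field $\kk$, the Fadell--Rabinowitz index \cite{FaR} of an
invariant subset $X\subset\Lm$ is
\[
\ind_\kk X=\min\{s\ge0\mid u^s=0\text{ in }H^*_{S^1}(X;\kk)\}.
\]
Let $\C_m$ be the complex representation of $S^1$ of weight $m$. Its Euler class is $mu$.
The first two lemmas are forms of results in \cite[Section 3]{Liu} and \cite{Rad2}, stated
with the coefficients that we need.

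{\bf Lemma 3.1.} {\it $\ind_\Q\Lm=\ind_{\F_3}\Lm=\infty$.}

{\bf Proof.} For every odd $m$ there is an orbit in $\Lm$ with isotropy group $\Z_m$. On it,
$u^s$ restricts to a generator of $H^{2s}(B\Z_m;\Z)\cong\Z/m$ for $s\ge1$. So $u^s$ is
non-zero modulo $3$, and it has infinite order. Since the homology of $\Lm$ is of finite
type, $u^s$ is also non-zero over $\Q$. \hb

We shall use the following observation. Let $V$ be a representation of $S^1$, and let
$f:\Lm^{<a}\to V\setminus\{0\}$ be equivariant. Then $(a^2/2-E)f/|f|$ extends by zero to a
continuous equivariant map $\Lm\to V$. So we may always assume that $f$ is defined on all of
$\Lm$.

{\bf Lemma 3.2.} {\it Suppose that the multiplicities of all closed geodesics of length $a_j$
divide $m$.

(i) If $m\ne0$ in $\kk$, then $\ind_\kk X_j\le\ind_\kk X_{j-1}+1$. If
$\ind_\kk X_j>\ind_\kk X_{j-1}=s$, then $C^{2s}(c;\kk)\ne0$ for some $c$ of length $a_j$.

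(ii) If there is an equivariant map $X_{j-1}\to V\setminus\{0\}$, then there is an
equivariant map $X_j\to(V\oplus\C_m)\setminus\{0\}$.}

{\bf Proof.} On each critical orbit of length $a_j$ put $g(\theta\cdot c)=e^{2\pi im\theta}$.
Extend $g$ by Tietze's theorem, and average it to an equivariant map $g:X_j\to\C_m$. Let
$U=\{g\ne0\}$. By Proposition 2.1(i) there is an equivariant map
$\eta:X_j\to X_{j-1}\cup U$ that is equivariantly homotopic in $X_j$ to the identity.

(i) The class $mu$ vanishes on $U$. If $u^s$ vanishes on $X_{j-1}$, then $mu^{s+1}$ vanishes
on the union of these two open sets, and therefore on $X_j$. If $u^s$ vanishes on $X_{j-1}$
but not on $X_j$, then $H^{2s}_{S^1}(X_j,X_{j-1};\kk)\ne0$, and Proposition 2.1(i) applies.

(ii) If $f$ is the given map, extended to $\Lm$, take $(f,g)\circ\eta$. \hb

The main result of this section says that the index can jump far between $c$ and $c^3$ only
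if there are many closed geodesics shorter than $c^3$.

{\bf Theorem 3.3.} {\it Let $c\in\Lm$ be a prime closed geodesic, and the only closed geodesic
in $\Lm$ of length $a_j$. Suppose that $\ind_{\F_3}X_j>s$, and that there is an equivariant
map
\[
f=(f_1,f_3):\Lm(c^3)\to V\setminus\{0\},\qquad V=\C_1^{\,r}\oplus\C_3^{\,s}.
\]
Then $i(c^3)-i(c)\le2r$.}

{\bf Proof.} Extend $f$ to $\Lm$, and use coefficients in $\F_3$. The component $f_1$ vanishes
on the loops fixed by $\Z_3$. Hence $\varphi(\ga)=f_3(\ga^3)$ has no zero on
$\Lm(c)=X_{j-1}$. Also, $\varphi$ is equivariant as a map $\Lm\to\C_1^{\,s}$. It pulls the Thom
class of $\C_1^{\,s}$ back to a class in $H^{2s}_{S^1}(X_j,X_{j-1})$, whose image in
$H^{2s}_{S^1}(X_j)$ is $u^s\ne0$. Since $c$ is prime, Proposition 2.1(i), (ii) give
\begin{equation}\label{e}
e:=\varphi^*o\ne0\quad\text{in }H^{2s}(D_c^-\cup\{c\},D_c^-),
\end{equation}
where $o$ is the orientation class of $(\C^s,\C^s\setminus\{0\})$.

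Now consider the slice at $c^3$. Let $W$ be the sum of the non-trivial irreducible summands of
the negative space there, as a real representation of $\Z_3$. Then $W\cong\C_1^{\,B}$ with
$2B=i(c^3)-i(c)$, so its Euler class is $\pm u^B$. The equivariant splitting lemma gives
coordinates $(w,z)\in W\times Z$ near $c^3$ in which
\[
E=E(c^3)-|w|^2+\psi(z),\qquad\psi(0)=0 .
\]
We restrict to small balls in $W$ and $Z$ without changing notation. Put
$Q=\{\psi<0\}\cup\{0\}$ and $P=W\times Q$. Then $P\setminus\{0\}\subset\Lm(c^3)$, so $f$ is a
$\Z_3$-map of pairs $(P,P\setminus\{0\})\to(V,V\setminus\{0\})$. Let $\tau$ be the pull-back of
the Thom class of $V$.

The fixed set of $\Z_3$ in $(P,P\setminus\{0\})$ lies in $\{0\}\times Q$. By Proposition
2.1(ii) it is the third iterate of $(D_c^-\cup\{c\},D_c^-)$, for a small slice $D_c$. Its
Borel cohomology is
\[
A=H^*(B\Z_3)\otimes H^*(D_c^-\cup\{c\},D_c^-).
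\]
We compute the restriction of $\tau$ to this fixed set in two ways. On the fixed set
$f=(0,f_3)$, and $\Z_3$ acts trivially on $\C_3$. So the restriction is $u^r\otimes e$. On the
other hand, $(P,P\setminus\{0\})=(W,W\setminus\{0\})\times(Q,Q\setminus\{0\})$. By the Thom
isomorphism, $\tau$ is the product of the Thom class of $W$ with a class on
$(Q,Q\setminus\{0\})$. So the restriction lies in $u^BA$.

The ring $H^*(B\Z_3)$ is a free $\F_3[u]$-module on two generators, of degrees $0$ and $1$.
Since $e\ne0$ by (\ref{e}), the relation $u^r\otimes e\in u^BA$ forces $B\le r$. \hb

In the other direction we have an inequality of Bott type (cf. \cite{BTZ}). We include a proof
that does not depend on orientability.

{\bf Lemma 3.4.} {\it Every closed geodesic $c$ satisfies
$i(c^3)-i(c)\ge2\big(i(c)+\nu(c)-(n-1)\big)$.}

{\bf Proof.} Consider the index form on periodic normal vector fields along $c$. Let $N$ be the
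sum of its kernel and a maximal negative definite subspace, and let
$N_0=\{Y\in N\mid Y(0)=0\}$. Then $\dim N_0\ge i(c)+\nu(c)-(n-1)$. Fields $Y_1,Y_2,Y_3\in N_0$
with $Y_1+Y_2+Y_3=0$ concatenate to a field $Y$ along $c^3$. These fields $Y$ form a space $S$
of dimension $2\dim N_0$. It lies in the kernel of the averaging operator of $\Z_3$, and on that
kernel the index form of $c^3$ has index $i(c^3)-i(c)$.

The index form of $c^3$ is non-positive on $S$. Suppose that $Y\in S$ lies in its kernel. Then
each $Y_k$ is a null vector in $N$, hence a periodic Jacobi field. Since $Y$ is of class $C^1$,
the three fields $Y_k$ have the same initial derivative. So they are equal, and therefore zero.
Finally, a non-positive subspace that meets the kernel trivially has dimension at most the
index. \hb

\section{Localization at a large prime}

We return to $M=S^n/\Gamma$. Throughout this section we assume:
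\begin{itemize}
\item[(E)] all closed geodesics in $\Lm$ are non-degenerate, and all good ones have even index.
\end{itemize}
Fix $t>0$. Let $p\equiv1\pmod{2|\Gamma|}$ be a prime that exceeds the multiplicity of every
closed geodesic in $\Lm^{<t}$. By Dirichlet's theorem there are arbitrarily large such primes.
Put $R=\Z_{(p)}$ and $X=\Lm^{<pt}$. For an invariant set $Z\subset\Lm$, let $Z'$ denote the
fixed set of $\Z_p$ in $Z$. Since $g^p=g$ for all $g\in\Gamma$, the map $\ga\mapsto\ga^p$ is a
homeomorphism
\begin{equation}\label{fix}
(\Lm,\Lm^{<a/p})\cong\big(\Lm',(\Lm^{<a})'\big)\qquad\text{for every }a>0 .
\end{equation}

{\bf Lemma 4.1.} {\it (i) The groups $H^k_{S^1}(X_j;R)$ and $H^k_{S^1}(\Lm;R)$ vanish for odd
$k$.

(ii) The restriction $H^k_{S^1}(X;\F_p)\to H^k_{S^1}(X';\F_p)$ is injective for odd $k$.}

{\bf Proof.} (i) We have $H^*(B\Z_m;R)=R[u]/(mu)$. By (E) and Proposition 2.1(iv), every
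$C^*(c;R)$ is concentrated in even degrees. By induction so is $H^*_{S^1}(X_j;R)$, and the
sequence
\begin{equation}\label{ses}
0\to H^*_{S^1}(X_j,X_{j-1};R)\to H^*_{S^1}(X_j;R)\to H^*_{S^1}(X_{j-1};R)\to0
\end{equation}
is exact. The restriction maps are onto, so $H^*_{S^1}(\Lm;R)$ is the inverse limit of these
groups.

(ii) By (\ref{fix}), the group $H^*_{S^1}(X_j',X_{j-1}';R)$ is the sum of the groups
\[
H^*_{\Z_{pm}}(D_\ga^-\cup\{\ga\},D_\ga^-;R),
\]
where $\ga\in\Lm$ runs over the closed geodesics of length $a_j/p$, $m$ is the multiplicity of
$\ga$, and $\Z_{pm}$ acts through $\Z_m$. These groups are also concentrated in even degrees.
So (\ref{ses}) is exact for the fixed sets as well.

We claim that for $a_j<pt$ the restriction
\begin{equation}\label{loc}
H^*_{S^1}(X_j,X_{j-1};R)\to H^*_{S^1}(X_j',X_{j-1}';R)
\end{equation}
is injective on torsion. The summand $C^*(c;R)$ is torsion-free unless $c$ is good and $p$
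divides its multiplicity. In that case $c=\ga^p$ with $\ga\in\Lm^{<t}$, and the multiplicity
$m$ of $\ga$ is prime to $p$. Since $p$ is odd, $i(c)-i(\ga)=2B$ is even, so $\ga$ is good.
The Thom isomorphisms identify the summands belonging to $c$ and to $\ga$ with
$H^*(B\Z_{pm};R)=R[u]/(pu)$. The map between them is multiplication by the Euler class of the
part of the negative space at $c$ on which $\Z_p$ has no non-zero fixed vector. This class is
$u^B$ times the product of $B$ weights that are non-zero modulo $p$. Multiplication by it is
injective on the torsion of $R[u]/(pu)$, which proves the claim.

It follows by induction that $H^*_{S^1}(X_j;R)\to H^*_{S^1}(X_j';R)$ is injective on torsion
for $a_j<pt$. Indeed, a torsion class in the kernel vanishes on $X_{j-1}$ by the induction
hypothesis. By the two sequences (\ref{ses}), it then comes from a torsion class in the kernel
of (\ref{loc}). By Proposition 2.1(i), the same injectivity holds for $X$.

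Finally let $k$ be odd. By (i), the Bockstein homomorphism embeds $H^k_{S^1}(X;\F_p)$ into the
torsion of $H^{k+1}_{S^1}(X;R)$. It commutes with restriction to $X'$, and (ii) follows. \hb

The rational equivariant cohomology of $\Lm$ vanishes in odd degrees. The next lemma shows that
classes of odd degree do appear modulo $p$.

{\bf Lemma 4.2.} {\it For every $l\in\N$ we have $\dim H^{lpd+1}_{S^1}(\Lm;\F_p)\ge l$.}

{\bf Proof.} Let $0\le m\le l$, and let $T_m$ be the product of $md/(n-1)$ copies of $S^{n-1}$.
The Pontryagin ring of $\Omega S^n$ is $\Z[y]$, and $y$ is represented by a map from $S^{n-1}$.
So there is a map $\phi:T_m\to\Omega_h$ representing a generator of $H_{md}(\Omega_h;\Z)$.
Define
\[
\Phi_m:T_m^{\,p}\to\Omega_h\subset\Lm,\qquad
\Phi_m(x_1,\dots,x_p)=\phi(x_1)*\cdots*\phi(x_p),
\]
where each factor is traversed in time $1/p$. Here we use $h^p=h$. As a map to $\Lm$, $\Phi_m$
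is equivariant for the cyclic permutation action of $\Z_p$, which preserves the orientation
because $p$ is odd.

Conjugation by a fixed loop changes the powers of $y$ at most by a sign. Hence $\Phi_m$
represents a generator of $H_{pmd}(\Omega_h;\Z)$, and by Lemma 2.3(i) a generator of
$H_{pmd}(\Lm;R)$. By Lemma 4.1(i) and the Gysin sequence, the dual cohomology class lifts to
$H^{pmd}_{S^1}(\Lm;R)$. Let $\xi_m$ be the reduction modulo $p$ of such a lift.

Restricting to $\Z_p$, pulling back by $\Phi_m$, and integrating over the closed oriented
manifold $T_m^{\,p}$ defines an $\F_p[u]$-linear map
\[
I_m:H^*_{S^1}(\Lm;\F_p)\to H^{*-pmd}(B\Z_p;\F_p).
\]
By construction $I_m(\xi_m)=1$. For $k<m$ we have $I_m(\xi_k)=0$, because its degree is
negative. Hence $\xi_0,\dots,\xi_l$ are linearly independent over $\F_p[u]$. Their degrees are
even and at most $lpd$, so $u$ has rank at least $l+1$ on $H^{lpd}_{S^1}(\Lm;\F_p)$. Now apply
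Lemma 2.3(ii). \hb

{\bf Theorem 4.3.} {\it Assume (E), and suppose that the closed geodesics in $\Lm$ satisfy
\[
\liminf_{L(c)\to\infty}\frac{i(c)}{L(c)}>\frac{2(n-1)}{t}.
\]
Then $\Lm$ contains a good closed geodesic $c$ with $L(c)<t$ and $i(c)\ge2n-2$.}

{\bf Proof.} Use coefficients in $\F_p$. Put $l=2(n-1)/d\in\{1,2\}$ and
$k=lpd+1=2p(n-1)+1$. If $p$ is large enough, every closed geodesic in $\Lm$ of length at least
$pt$ has index greater than $k$. By (\ref{inj}) and Lemma 4.1(ii), the composition
\[
H^k_{S^1}(\Lm)\to H^k_{S^1}(X)\to H^k_{S^1}(X')
\]
is then injective. It factors through $H^k_{S^1}(\Lm')$. So by Lemma 4.2,
\begin{equation}\label{rank}
\operatorname{rank}\big(H^k_{S^1}(\Lm')\to H^k_{S^1}(X')\big)\ge l .
\end{equation}

If $Z$ is an $S^1$-space on which $\Z_p$ acts trivially, there is a natural isomorphism
$H^*_{S^1}(Z)\cong H^*(Z)\otimes\F_p[u]$. To see this, let $\sigma$ generate $H^1(B\Z_p)$. The
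Borel construction for $\Z_p$ is a circle bundle over the one for $S^1$, and $\sigma$ restricts
to a generator on its fibre. By the Leray--Hirsch theorem,
$H^*_{S^1}(Z)\cong H^*_{\Z_p}(Z)/\sigma H^*_{\Z_p}(Z)$. It remains to note that
$H^*_{\Z_p}(Z)=H^*(Z)\otimes H^*(B\Z_p)$.

Since $k$ is odd, (\ref{fix}) and (\ref{rank}) now show that the restriction of ordinary
cohomology
\[
H^{\rm odd}(\Lm)\to H^{\rm odd}(\Lm^{<t})
\]
has rank at least $l$. By Lemma 2.3(i), the part of $H^{\rm odd}(\Lm)$ in degrees below
$ld+1=2n-1$ has dimension only $l-1$. Hence $H^j(\Lm^{<t})\ne0$ for some $j\ge2n-1$. The
theorem follows from Proposition 2.1(iv). \hb

\section{Multiplicity of non-contractible closed geodesics}

Curvature enters through two estimates of Rademacher.

{\bf Lemma 5.1.} (\cite[Lemma 1]{Rad4}) {\it On an $n$-dimensional Finsler manifold with
$K\ge\delta>0$, a closed geodesic with $L(c)>k\pi/\sqrt\delta$, $k\in\N$, has
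$i(c)\ge k(n-1)$.}

{\bf Lemma 5.2.} (\cite[Theorems 1 and 4]{Rad3}) {\it On a compact simply connected Finsler
manifold with $(\frac{\lambda}{1+\lambda})^2<K\le1$, every closed geodesic has length at least
$\ell=\pi\frac{1+\lambda}{\lambda}$.}

Under the hypotheses of Theorem 1.1 or 1.3, Lemma 5.2 applies to the universal cover. So every
contractible closed geodesic on $M$ has length at least $\ell$. For $c\in\Lm$ the iterate $c^q$
is contractible, and therefore
\begin{equation}\label{sys}
L(c)\ge\ell/q\quad\text{for every closed geodesic }c\in\Lm .
\end{equation}
In both proofs below we put $\delta=\min K$.

{\bf Proof of Theorem 1.1.} Here $q=2$, and the pinching gives
$\ell/2>\frac{4\pi}{5\sqrt\delta}$. By (\ref{sys}) and Lemma 5.1, every closed geodesic
$c\in\Lm$ satisfies
\begin{equation}\label{est}
i(c^m)\ge2n-2\ \ (m\ge3),\qquad L(c^m)>\frac{4\pi}{\sqrt\delta}\ \text{ and }\
i(c^m)\ge4n-4\ \ (m\ge5).
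\end{equation}
Suppose that there are only $r\le n-1$ non-contractible prime closed geodesics
$c_1,\dots,c_r$, ordered by length. We derive a contradiction in three steps.

{\it Step 1. The geodesics of length at most $4\pi/\sqrt\delta$.} Let $a_1<\dots<a_s$ be their
lengths. By (\ref{est}) each of them is some $c_j$ or $c_j^3$, so $s\le2r\le2n-2$. By Lemma 5.1
all closed geodesics in $\Lm\setminus X_s$ have index at least $4n-4$. Hence $u^{2n-3}\ne0$ on
$X_s$ over $\Q$, by Lemma 3.1 and (\ref{inj}). That is, $\ind_\Q X_s\ge2n-2$.

By Lemma 3.2(i) this is possible only if $s=2n-2$, $r=n-1$ and $\ind_\Q X_j=j$ for all $j\le s$.
Then each $a_j$, $j\le s$, is the length of exactly one closed geodesic, and $C^{2j-2}\ne0$ for
this geodesic. For $j\le n-1$ its index is at most $2n-4$, so it is prime by (\ref{est}). Thus
the first $2n-2$ closed geodesics in $\Lm$ are, in order of length,
\[
c_1,\dots,c_{n-1},\ c_1^3,\dots,c_{n-1}^3,
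\]
and
\begin{equation}\label{car}
C^{2j-2}(c_j;\Q)\ne0,\qquad C^{2n+2j-4}(c_j^3;\Q)\ne0\qquad(1\le j\le n-1).
\end{equation}

{\it Step 2. We claim that $i(c_j)+\nu(c_j)\le2n-2$ for all $j$.} The closed geodesics in
$\Lm\setminus X_{n-1}$ are not prime, so they have index at least $2n-2$. By Lemma 3.1 and
(\ref{inj}), $\ind_{\F_3}X_{n-1}\ge n-1$. Lemma 3.2(i) with $m=1$ then gives
$\ind_{\F_3}X_j\ge j$ for $j\le n-1$.

The closed geodesics in $\Lm(c_j^3)=X_{n+j-2}$ are $c_1,\dots,c_{n-1}$ and
$c_1^3,\dots,c_{j-1}^3$. Repeated use of Lemma 3.2(ii) gives an equivariant map
\[
\Lm(c_j^3)\to\big(\C_1^{\,n-1}\oplus\C_3^{\,j-1}\big)\setminus\{0\}.
\]
Theorem 3.3 yields $i(c_j^3)-i(c_j)\le2(n-1)$, and the claim follows from Lemma 3.4.

{\it Step 3. The degree $2n-2$.} We go through the closed geodesics in $\Lm$, using
Proposition 2.1(iii) each time.

If $C^{2n-2}(c_j;\Q)\ne0$, then $i(c_j)+\nu(c_j)=2n-2$ by Step 2. So $C^*(c_j;\Q)$ is
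concentrated in the degree $2n-2$. This contradicts (\ref{car}), because $2j-2<2n-2$.

If $C^{2n-2}(c_j^3;\Q)\ne0$, then $i(c_j^3)=2n-2$ by (\ref{est}). So $C^*(c_j^3;\Q)$ is
one-dimensional, and (\ref{car}) forces $j=1$.

The higher iterates do not contribute in this degree, by (\ref{est}). Altogether
$\sum_c\dim C^{2n-2}(c;\Q)\le1$. But $2n-2\in d\N$, so $b_{2n-2}=2$ by Lemma 2.2. This
contradicts (\ref{morse}). \hb

{\bf Proof of Theorems 1.2 and 1.3.} It suffices to prove Theorem 1.3. Call a closed geodesic
in $\Lm$ {\it short} if its length is at most $2\pi/\sqrt\delta$. By Lemma 5.1, those of index
less than $2n-2$ are short.

A prime closed geodesic $c$ has at most one short iterate in $\Lm$. Indeed, suppose that
$c^k,c^m\in\Lm$ with $k<m$. Then $c^{m-k}$ is contractible, so (\ref{sys}) and the pinching
give
\[
L(c^m)=L(c^k)+L(c^{m-k})\ge\frac{q+1}{q}\,\ell>\frac{2\pi}{\sqrt\delta}.
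\]

Put $N=2[\frac{n+1}{2}]$, and suppose that at most $N-1$ prime closed geodesics have an iterate
in $\Lm$. By Lemma 2.2,
\[
b_0+b_2+\dots+b_{2n-4}=N-1 .
\]
By (\ref{morse}) and Proposition 2.1(iv), $\Lm$ contains at least $N-1$ good closed geodesics
whose indices are even and at most $2n-4$. They are short, so they are iterates of different
prime geodesics. They therefore account for all the prime geodesics in question, and for all
the short geodesics. This has two consequences.
\begin{itemize}
\item[(a)] Every short closed geodesic has index at most $2n-4$.
\item[(b)] Every prime closed geodesic with an iterate in $\Lm$ has a good iterate of even
index, so its own index is even. Hence (E) holds.
\end{itemize}
Let $t$ be the least of the lengths $a_j$ that exceed $2\pi/\sqrt\delta$. By Lemma 5.1,
\[
\liminf_{L(c)\to\infty}\frac{i(c)}{L(c)}\ge\frac{(n-1)\sqrt\delta}{\pi}>\frac{2(n-1)}{t}.
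\]
By (b) and Theorem 4.3, $\Lm$ contains a closed geodesic of length less than $t$ and index at
least $2n-2$. It is short, which contradicts (a). \hb

\end{document}
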